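\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,width=160mm,top=25mm,bottom=30mm]{geometry}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[The Lee-Yang threshold for multiplicative chaos]{The Lee-Yang threshold for Gaussian multiplicative chaos with free and periodic boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $h$ be a two dimensional Gaussian free field and $0<\beta<\sqrt2$. With free boundary conditions in a simply connected domain, we prove that the complex multiplicative chaos $e^{i\beta h}$ has the Lee-Yang property if and only if $\beta\le1$. With periodic boundary conditions, the property fails for every $\beta$ on sufficiently long tori. Both negative results also hold for the discrete free field. They rest on an inequality between nonlinear and linear response, which we derive from the Lee-Yang property.
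\end{abstract}
\maketitle

\section{Overview}

In Ising, XY and Villain ferromagnets, every nonnegative combination of the first spin components has a moment generating function with only pure imaginary zeros (PIZ) \cite{LY,DN,LS,FS}. Extensions to spins with any number of components have appeared recently \cite{ON1,ON2}. The spin-wave picture compares two-component spins with the chaos $e^{i\beta h}$ of a Gaussian free field (GFF). This led Newman and Wu \cite{NW} to ask whether the chaos has the PIZ property under free, periodic or Dirichlet boundary conditions. They stated that it fails in the whole plane for $\beta\in(1,\sqrt2)$, and left open the low temperature range $\beta\le1$. Their argument uses an incorrect tail exponent (Remark \ref{gap}), so it does not establish failure for any $\beta$.

We prove failure by a different mechanism and find its exact extent for free boundary conditions. In a simply connected domain, the property fails for $\beta\in(1,\sqrt2)$ and holds for $\beta\le1$ (Theorem \ref{free}). On long tori and thin annuli it fails throughout $(0,\sqrt2)$ (Theorem \ref{torus}). A third result, Theorem \ref{equiv}, shows that the PIZ property of the chaos is equivalent to its multivariable version.

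\section{Introduction}

Let $\Omega$ be a bounded simply connected planar domain, the annulus $\mathbb A_L=(\R/L\Z)\times(0,1)$, the torus $\mathbb T_L=(\R/L\Z)\times(\R/\Z)$, or, as an auxiliary case, the plane. Let $h$ be the GFF with Dirichlet form $(2\pi)^{-1}\int|\nabla h|^2$, with free (Neumann) boundary conditions if there is a boundary. Modulo constants, its covariance is $-\log|x-y|+g(x,y)$ with $g$ smooth in the interior. In the plane $g=0$, and in the unit disk $g(x,y)=-\log|1-x\bar y|$.

Throughout, $\gamma=\beta^2\in(0,2)$. As in \cite{NW}, we add an independent uniform angle $\Phi$ and put $\phi=\beta h+\Phi$. The chaos \cite{LRV,JSW} is
\[
V(x)=\lim_{\varepsilon\to0}\varepsilon^{-\gamma/2}e^{i\phi_\varepsilon(x)},
\]
where $\phi_\varepsilon$ is the circle average. Write $V_{+1}=V$, $V_{-1}=\bar V$ and $c(x)=\Re V(x)$. For distinct points and charges $q_i=\pm1$,
\begin{equation}\label{gas}
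\E\prod_iV_{q_i}(x_i)=\one_{\{\sum q_i=0\}}\prod_{i<j}|x_i-x_j|^{\gamma q_iq_j}\exp\Big(-\frac\gamma2\sum_{i,j}q_iq_jg(x_i,x_j)\Big).
\end{equation}

A \emph{weight} is a bounded measurable $\lambda\ge0$ with compact support in $\Omega$. Set $W(f)=\int fV$ and $X_\lambda=\Re W(\lambda)$. For $f$ supported in a fixed compact set,
\begin{equation}\label{mom}
\E|W(f)|^{2k}\le(C\|f\|_\infty)^{2k}k^{\gamma k/2}.
\end{equation}
This is \cite[Theorem 1.3]{JSW} for smooth $f$, and it extends to bounded $f$ because \eqref{gas} is nonnegative. Hence $\E e^{zX_\lambda}$ is an even entire function of order at most $4/(4-\gamma)<2$.

We say that the chaos has the \emph{Lee-Yang property} if $\E e^{zX_\lambda}$ has only pure imaginary zeros for every weight $\lambda$. A conformal map $f$ multiplies $V$ by $|f'|^{\gamma/2}$, so this property is conformally invariant.

\begin{theorem}\label{free}
Let $\Omega$ be bounded and simply connected, with free boundary conditions.
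\begin{enumerate}[(a)]
\item If $0<\beta\le1$, the chaos has the Lee-Yang property. Moreover, for any weights $\lambda_j$, $\E\exp(\sum_jz_jX_{\lambda_j})\ne0$ when all $\Re z_j>0$.
\item If $1<\beta<\sqrt2$, there is a simply connected domain $U\Subset\Omega$ with smooth boundary such that $\E\exp(z\Re\int_UV)$ has a zero off the imaginary axis.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{torus}
For every $\beta\in(0,\sqrt2)$ and all sufficiently large even $L$, the conclusion of Theorem \ref{free}(b) holds on $\mathbb T_L$ and on $\mathbb A_L$.
\end{theorem}

Corollary \ref{disc} gives the lattice versions. In particular, for every $\beta\in(0,\sqrt2)$ discrete chaos violates the Lee-Yang property on some finite graph. This was asserted in \cite{NW} for $\beta\in(1,\sqrt2)$.

\begin{remark}\label{gap}
In the plane, $\E|W(\one_U)|^{2k}$ is the partition function of the two-component plasma. Its logarithm is $\frac12\beta^2k\log k+O(k)$; see \cite{GP} and \cite[Proposition 1.1]{LSZ}. Proposition 19 of \cite{NW} has $\beta^2k\log k$ instead. The correct tail exponent is therefore $4/\beta^2>2$ rather than $2/\beta^2$, in agreement with \cite[Theorem 1.4]{JSW}. The chaos is thus sub-Gaussian, and the proofs of Propositions 18 and 20 of \cite{NW} do not apply. We neither use nor assert those two propositions. The weak convergence theorem of \cite{NW} is unaffected.
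\end{remark}

The value $\beta=1$ comes from the boundary, where $V$ has scaling dimension $\beta^2$ instead of $\beta^2/2$. For $\beta>1$, a field supported in a thin boundary strip has almost no effect to first order, as in the Schmid and Kane-Fisher transitions \cite{Sch,KF}. We show that a strip of logarithmic width nevertheless pins $\phi$, and that this contradicts the Lee-Yang property. For $\beta\le1$ we start from the determinantal plasma at $\gamma=2$ \cite{Ga,CJ} and fold the plane onto the disk, by operations that preserve the absence of zeros. At $\beta=1$ boundary charges interact with exponent $2$. This is also the exponent beyond which a four-site example shows that the one-component gas on a line is not stable \cite{Ni}.

Section \ref{s:equiv} derives the response inequality. Sections \ref{s:cse} and \ref{s:pos} prove Theorem \ref{free}(a), and Sections \ref{s:pin} and \ref{s:neg} prove the negative results. We do not decide whether the property holds for small $\beta$ on a fixed torus, or on lattice domains with Dirichlet boundary conditions.

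\section{Lee-Yang property and point insertions}\label{s:equiv}

For a signed measure $\sigma$ write $\phi(\sigma)=\int\phi\,d\sigma$. This is a real variable if $\sigma$ has mass zero, and an angle if $\sigma$ has integer mass. Let $\langle\,\cdot\,\rangle_\lambda=\E[\,\cdot\,e^{X_\lambda}]/\E e^{X_\lambda}$.

\begin{theorem}\label{equiv}
For $0<\beta<\sqrt2$ the following are equivalent.
\begin{enumerate}[(i)]
\item The chaos has the Lee-Yang property.
\item $\E\prod_j(\zeta_j+c(x_j))\neq0$ for all distinct points $x_j$ and all $\Re\zeta_j>0$.
\item $\E\exp(\sum_jz_jX_{\lambda_j})\ne0$ for all weights $\lambda_j$ and all $\Re z_j>0$.
\end{enumerate}
If they hold, and $\sigma$ is the uniform probability measure on the boundary of a closed disk in $\Omega\setminus\supp\lambda$, then
\begin{equation}\label{resp}
\langle\cos\phi(\sigma)\rangle_\lambda\le\E[\cos\phi(\sigma)\,X_\lambda].
\end{equation}
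\end{theorem}

Inequality \eqref{resp} is analogous to the inequalities of \cite{Ne}. The main step is (i)$\Rightarrow$(ii). Its idea is that a very small weight, tuned to a simple zero of its own partition function, acts as one factor $\zeta+c(x)$. We first find such a zero.

For a weight $\lambda$ in the plane and $q\in\Z$, let
\[
B_q(z;\lambda)=\sum_{k-l=q}\frac{(z/2)^{k+l}}{k!\,l!}\int\prod_{i<j}|x_i-x_j|^{\gamma q_iq_j}\prod_{i=1}^{k+l}\lambda(x_i)\,dx_i,
\]
with $k$ positive and $l$ negative charges. Thus $B_0=\E e^{zX_\lambda}$ and $B_{-q}=B_q$. Suppose $\lambda$ is supported in the unit disk, and let $W_0$ be $W(\lambda)$ for the whole-plane field with zero average on the unit circle. Then
\begin{equation}\label{four}
\E\exp\big(z\Re(e^{it}W_0)\big)=\sum_qB_q(z)e^{iqt}.
\end{equation}

\begin{lemma}\label{simple}
There are a weight $\lambda$ supported in the unit disk and a simple zero $z_0$ of $B_0(\cdot;\lambda)$ with $B_1(z_0;\lambda)\ne0$.
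\end{lemma}

\begin{proof}
We work in the plane, and by scaling we may ignore the restriction on the support. For distinct $x,y\notin\supp\lambda$ put
\[
A(x;z)=\E[c(x)e^{zX_\lambda}],\qquad A_2(x,y;z)=\E[c(x)c(y)e^{zX_\lambda}].
\]
By \eqref{gas}, $|x|^\gamma A(x;z)\to B_1(z)$ locally uniformly in $z$ as $x\to\infty$. Also, inversion about $x$ turns the pair $(B_0,A(x;\cdot))$ into the pair $(B_0,B_1)$ of another weight.

\emph{Step 1: $B_1/B_0$ has a pole for some weight.} Suppose not. Then $A(x;\cdot)/B_0$ is always entire. Let $\lambda=\one_Q$ for a unit square $Q$. Its $B_0$ is even, nonconstant and of order less than $2$, so it has a zero by Hadamard's theorem. Surround this zero by a circle on which $B_0\ne0$.

Divide $Q$ into $n^2$ equal squares $Q_j$. Let $\lambda_j$ be $\lambda$ with $Q_j$ and its (at most eight) neighbors removed. By scaling, $X_{\one_{Q_j}}$ and $X_\lambda-X_{\lambda_j}$ are $O(n^{\gamma/2-2})$ in every $L^p$. By \eqref{mom} and H\"older's inequality, uniformly on the circle,
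\[
\frac{B_0'(z;\lambda)}{B_0(z;\lambda)}=\sum_j\frac{\E[X_{\one_{Q_j}}e^{zX_{\lambda_j}}]}{B_0(z;\lambda_j)}+O(n^2n^{\gamma-4}).
\]
Every summand is entire, and the error tends to zero. Integrating around the circle gives a contradiction.

\emph{Step 2.} Among all weights and all poles $z_0$ of $B_1/B_0$, choose one for which the order $p$ of $z_0$ as a zero of $B_0$ is minimal. We show that $p=1$.

Let $\lambda',\lambda''$ be weights supported near $x$ and $y$, and put $F(z,s,t)=B_0(z;\lambda+s\lambda'+t\lambda'')$. For small $s,t\ge0$, this function has $p$ zeros near $z_0$, and the corresponding $B_1/B_0$ still has a pole near $z_0$. By minimality the $p$ zeros coincide. By Weierstrass preparation and analytic continuation in $(s,t)$, near $(z_0,0,0)$ the function $F$ is $(z-\tau(s,t))^p$ times a nonvanishing analytic function, with $\tau$ analytic.

At $s=t=0$, therefore, $\partial_sF/F$ has at most a simple pole, with residue $-p\tau_s$. The coefficient of $(z-z_0)^{-2}$ in $\partial_s\partial_tF/F$ is $p(p-1)\tau_s\tau_t$. Now shrink $\lambda'$ and $\lambda''$ to points. We find that $A(x;\cdot)/B_0$ has at most a simple pole, with residue $R(x)$ say, and that the coefficient of $(z-z_0)^{-2}$ in $A_2(x,y;\cdot)/B_0$ is
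\[
(1-1/p)R(x)R(y).
\]
Since $B_1/B_0$ has a pole at $z_0$, $R(x)\ne0$ for large $|x|$.

Fix such an $x$ and let $y\to x$. Expand $A_2$ by \eqref{gas}. Equal charges at $x$ and $y$ contribute $O(|x-y|^\gamma)$. Opposite charges contribute $\frac12|x-y|^{-\gamma}$ times the series for $B_0$, with each term multiplied by $\cosh\big(\gamma\sum_iq_i\log(|x-x_i|/|y-x_i|)\big)$. Hence, locally uniformly in $z$,
\[
A_2(x,y;z)=\tfrac12|x-y|^{-\gamma}B_0(z)+O(|x-y|^{2-\gamma}+|x-y|^\gamma).
\]
So $(1-1/p)R(x)^2=0$, and $p=1$. Then $B_1(z_0)\neq0$, because $z_0$ is a pole of $B_1/B_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{equiv}]
Evenness gives (iii)$\Rightarrow$(i).

(i)$\Rightarrow$(ii). Take $\lambda$ and $z_0$ from Lemma \ref{simple}, and disjoint closed disks of radius $r$ about $x_1,\dots,x_n$. By the Markov property, $\phi=\phi_j+H_j$ in the $j$th disk. Here the $H_j$ are harmonic, and the $\phi_j$ are zero boundary fields, independent of each other and of the $H_j$. Put $\lambda_{j,\delta}(x)=\delta^{\gamma/2-2}\lambda((x-x_j)/\delta)$. We claim that, in every $L^p$ and locally uniformly in $z$,
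\begin{equation}\label{blob}
\E\big[e^{zX_{\lambda_{j,\delta}}}\,\big|\,H_j\big]=B_0(z)+2(\delta/r)^{\gamma/2}B_1(z)\cos H_j(x_j)+O(\delta+\delta^{2\gamma}).
\end{equation}

To see this, rescale the disk of radius $\delta$ about $x_j$ to the unit disk. The average $\Theta$ of $\phi_j$ over its boundary is Gaussian with variance $\gamma\log(r/\delta)$, and is independent of $\phi_j-\Theta$ inside. Adding to $\phi_j-\Theta$ an independent harmonic field of size $O(\delta)$ gives the whole-plane field in \eqref{four}. The function $H_j-H_j(x_j)$ is also $O(\delta)$ there. These harmonic fields multiply $\lambda$ by unimodular factors $1+O(\delta)$. So by \eqref{mom} we may replace $X_{\lambda_{j,\delta}}$ by $\Re(e^{i(\Theta+H_j(x_j))}W_0)$, at a cost $O(\delta)$. Averaging \eqref{four} over $\Theta$ proves \eqref{blob}. As $\gamma<2$, the error is $o(\delta^{\gamma/2})$.

With one disk, \eqref{blob}, (i) and Hurwitz' theorem show that $z_0$ is imaginary. Since $B_1$ and $B_0'$ are odd with real coefficients, $\kappa=2B_1(z_0)/B_0'(z_0)$ is real and nonzero. Fix $b_j>0$ and $\tau_j\in\R$. Apply (i) to the weight
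\[
\sum_j(1+\delta^{\gamma/2}\tau_j)\lambda_{j,\delta_j},\qquad \delta_j=\delta b_j^{2/\gamma},
\]
at the point $z=z_0+\delta^{\gamma/2}\zeta$. The variables $r^{-\gamma/2}\cos H_j(x_j)$ have the same multilinear moments as the $c(x_j)$. So by \eqref{blob} the moment generating function, divided by $(\delta^{\gamma/2}B_0'(z_0))^n$, converges to the monic polynomial
\[
\E\prod_j\big(\zeta+z_0\tau_j+|\kappa|b_jc(x_j)\big).
\]
We could replace $\kappa$ by $|\kappa|$ because odd moments vanish. By Hurwitz' theorem this polynomial is nonzero at $\zeta=1$. The numbers $(1+z_0\tau_j)/(|\kappa|b_j)$ are arbitrary points of the right half-plane, so (ii) holds.

(ii)$\Rightarrow$(iii). Let $K$ be a compact set containing the supports, and let $f=\sum z_j\lambda_j$. Sample $x_1,\dots,x_n$ independently and uniformly from $K$. By (ii), with the expectation taken over the field only,
\[
\E\prod_i\big(1+n^{-1}|K|f(x_i)c(x_i)\big)\ne0\qquad\text{when all }\Re z_j>0.
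\]
Up to a factor $\binom nmn^{-m}$, the part of degree $m$ is a $U$-statistic with integrable kernel. It converges in $L^1$ to $\E(\sum z_jX_{\lambda_j})^m/m!$. Since \eqref{gas} is nonnegative, its mean absolute value is at most $\E(\sum|z_j|X_{\lambda_j})^m/m!$, which is summable. Along a subsequence the polynomials thus converge almost surely, locally uniformly, to $\E\exp(\sum z_jX_{\lambda_j})$. Hurwitz' theorem gives (iii).

Finally, repeat this sampling with one extra site at the center of the circle. By the Markov property,
\[
\E[(1+u\cos\phi(\sigma))e^{zX_\lambda}]\ne0\qquad\text{for }\Re u>0,\ \Re z>0.
\]
Hence $m(z)=\E[\cos\phi(\sigma)e^{zX_\lambda}]/\E e^{zX_\lambda}$ has nonnegative real part in the right half-plane. The Schwarz-Pick lemma gives $m'(z)\le m(z)/z$ for $z>0$, so $m(z)/z$ is nonincreasing. Since $m(0)=0$, we get $m(1)\le m'(0)$, which is \eqref{resp}.
\end{proof}

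\section{The circular symplectic ensemble}\label{s:cse}

Let $\theta_1,\dots,\theta_N$ have density proportional to $\prod_{j<l}|e^{i\theta_j}-e^{i\theta_l}|^4$, and let $p_k=\sum_je^{ik\theta_j}$. By Dyson's formula, the average of this product over the $N$-torus is $N!\,(2N-1)!!$. As $N\to\infty$, any finite number of the $p_k$ converge in law to independent complex Gaussians with $\E|p_k|^2=k/2$ \cite[Theorem 2]{JM}. We need the following uniform bound. The expansion in its proof is also used in \cite{Go}.

\begin{lemma}\label{cse}
If $0\le b_k<1$ and $b_k$ decays exponentially, then
\[
\sup_N\E\exp\Big(\sum_{k\ge1}\frac{2b_k}k|p_k|^2\Big)<\infty .
\]
\end{lemma}

\begin{proof}
Let $J_\mu$ be the Jack functions with parameter $1/2$, normalized to be orthonormal for the usual scalar product. Write $J_\mu(y)$ for their values when the power sums are $y_1,y_2,\dots$, only finitely many of which are nonzero. The Cauchy identity \cite[Chapter VI]{Mac} reads $\exp(2\sum p_ky_k/k)=\sum_\mu J_\mu(p)J_\mu(y)$. By \cite[Lemma 4.2]{JM}, the $J_\mu(p)$ are orthogonal for the ensemble. They vanish if $\mu$ has more than $N$ rows, and otherwise
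\[
\E|J_\mu(p)|^2=\prod_{(i,j)\in\mu}\Big(1+\frac1{2(N-i)+j}\Big)\le C_\varepsilon(1+\varepsilon)^{|\mu|}.
\]
The inequality holds because at most $\varepsilon^{-2}$ factors exceed $1+\varepsilon$, and none exceeds $2$. Using the Cauchy identity again,
\[
\E\exp\Big(4\Re\sum_k\frac{p_ky_k}k\Big)\le C_\varepsilon\exp\Big(2\sum_k(1+\varepsilon)^k\frac{|y_k|^2}k\Big).
\]
Average over independent complex Gaussians $y_k$ with $\E|y_k|^2=kb_k/2$, and let the number of nonzero $y_k$ increase. This bounds the expectation in the lemma by $C_\varepsilon\prod_k(1-(1+\varepsilon)^kb_k)^{-1}$, which is finite for small $\varepsilon$.
\end{proof}

\section{Proof of Theorem \ref{free}(a)}\label{s:pos}

Call a symmetric kernel $C$ \emph{stable} if, for all distinct points $x_i$ with charges $q_i=\pm1$, the polynomial
\begin{equation}\label{poly}
\sum_{I:\ \sum_{i\in I}q_i=0}\exp\Big(-\sum_{i<i'\in I}q_iq_{i'}C(x_i,x_{i'})\Big)\prod_{i\in I}u_i
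\end{equation}
has no zero with all $\Re u_i>0$. Multiplying the $u_i$ by positive numbers does not affect this condition. In particular, adding $f(x)+f(y)$ to $C(x,y)$ does not affect stability.

It suffices to prove that $-\gamma\log|x-y|-\gamma\log|1-x\bar y|$ is stable in the unit disk for $\gamma\le1$. Indeed, the sampling argument for (ii)$\Rightarrow$(iii), now with $n$ independent sites of each sign and activities $|K|f(x_i)/(2n)$, then gives Theorem \ref{free}(a) in the disk. Conformal invariance gives the general case.

\medskip\emph{Step 1: the plane at exponent $2$.} The kernel $-2\log|x-y|$ is stable. By the Cauchy determinant and the Cauchy-Binet formula, \eqref{poly} equals
\[
\det U_+\,\det(U_+^{-1}+\mathcal KU_-\mathcal K^*).
\]
Here $U_\pm$ are the diagonal matrices of variables at the sites of charge $\pm1$, and $\mathcal K$ has entries $1/(x_i-x_{i'})$. The last matrix has positive definite Hermitian part, so it is invertible.

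Write $x=e^{s+i\theta}$. Up to terms $f(x)+f(x')$, this kernel is
\[
-|s-s'|+C_\perp,\qquad C_\perp=\sum_{k\ge1}\frac2ke^{-k|s-s'|}\cos k(\theta-\theta').
\]
It is the covariance, modulo constants, of $b(s)+\Psi(s,\theta)$. Here $b$ is a two-sided Brownian motion with variance $2|s|$. The cosine and sine coefficients of $\Psi$ are independent stationary processes with covariance $(2/k)e^{-k|s-s'|}$.

Choose $a\ge1$ with $\sqrt a+1/\sqrt a=2/\gamma$. \emph{This is where $\gamma\le1$ is used.} We shall glue the circle at $s>0$ to the circle at $-as$.

\medskip\emph{Step 2: dipoles.} Fix sites $x_i=(s_i,\theta_i)$ with non-dyadic $s_i>0$. Let $\eta$ be a negative power of $2$, and let $M=\eta^{-2}$. For $1\le j\le M$ and $\theta\in2\pi\Z/n$, add a positive site at $(j\eta,\theta)$ and a negative site at $(-aj\eta,\theta)$. If $u,v$ are the variables of such a pair, apply $1+(t_j/n)\partial_u\partial_v$ with $t_j>0$, and then set $u=v=0$.

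The Lieb-Sokal lemma \cite[Section 2]{LS} says that if $P$ and $P'$ have no zeros in the product of right half-planes, then $P'(\partial)P$ has none or vanishes identically. Our polynomials have positive constant term. So, by this lemma and Hurwitz' theorem, the resulting polynomial in the $u_i$ has no zeros with all $\Re u_i>0$.

Let $n\to\infty$. The coefficients become those of a gas of dipoles on $M$ pairs of circles. To justify the limit, note that the weight of $N$ dipoles is $O(e^{-cN^2})$, uniformly in their positions. Indeed, expanding $1/(x-x')$ as a geometric series shows that the $m$th singular value of their Cauchy matrix is $O(Ne^{-\eta m})$.

We now compute these coefficients. Put
\[
D_j=b(j\eta)-b(-aj\eta),\qquad \Xi_j(\theta)=\Psi(j\eta,\theta)-\Psi(-aj\eta,\theta),
\]
and $b_I=\sum_{i\in I}q_ib(s_i)$. The covariance of $\Xi$ is $\sum_k(4/k)A_k\cos k(\theta-\theta')$. The $M\times M$ matrices $A_k$ are positive definite, and $A_k-1$ is exponentially small in $k$. The identity matrix accounts for a repulsion $|e^{i\theta}-e^{i\theta'}|^4$ on each circle. After each $t_j$ is changed by a positive factor, the coefficient of $\prod_{i\in I}u_i$ is therefore
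\begin{equation}\label{coef}
e^{-\sum_{i<i'\in I}q_iq_{i'}C_\perp(x_i,x_{i'})}\sum_{N_1,\dots,N_M\ge0}\ \prod_jt_j^{N_j}(2N_j-1)!!\ \ \E e^{i\sum N_jD_j+ib_I}\ \ \E_Ne^{-\mathcal E},
\end{equation}
where
\[
\mathcal E=\sum_k\Big(\frac2kp_k^*(A_k-1)p_k+\Re(y_k^*p_k)\Big).
\]
Under $\E_N$, the vector $p_k\in\mathbb C^M$ lists the power sums of independent symplectic ensembles of sizes $N_j$. The vector $y_k$ describes the interaction with the sites in $I$:
\[
y_{k,j}=\frac2k\sum_{i\in I}q_i\big(e^{-k|j\eta-s_i|}-e^{-k(aj\eta+s_i)}\big)e^{ik\theta_i}.
\]
It is exponentially small in $k$.

\medskip\emph{Step 3: many dipoles.} Write $N_j=\nu+n_j$ and let $\nu\to\infty$. Expanding the variance gives
\[
\E e^{i\sum N_jD_j+ib_I}=\alpha\prod_j\alpha_j^{n_j}\prod_{i\in I}\alpha_i'\cdot\E e^{i\sum n_jD_j+ib_I},
\]
with positive constants that depend on $\nu$ but not on $I$ or the $n_j$. Absorb $\alpha_i'$ into $u_i$, and choose $t_j=1/(2\nu\alpha_j)$. The ratio
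\[
\frac{(2\nu+2n_j-1)!!}{(2\nu-1)!!\,(2\nu)^{n_j}}
\]
tends to $1$, and is at most $e^{Cn_j^2/\nu}$ for $n_j\ge-\nu$. Also $\E e^{i\sum n_jD_j+ib_I}\le Ce^{-c\sum n_j^2}$.

We have $1-A_k\le b_k$ for a sequence $b_k$ as in Lemma \ref{cse}. After increasing $b_k$ slightly to absorb the linear term, that lemma shows that $e^{-\mathcal E}$ is bounded in $L^{1+\varepsilon}$, uniformly in the $N_j$. It also shows that the terms of $\mathcal E$ with large $k$ are uniformly small in probability. By the central limit theorem,
\[
\E_Ne^{-\mathcal E}\longrightarrow\text{const}\cdot\exp\Big(\sum_k\frac k8\,y_k^*A_k^{-1}y_k\Big),
\]
with a positive constant independent of $I$. The exponent is half the variance of the conditional expectation of $\sum_{i\in I}q_i\Psi(x_i)$ given $\Xi$. So, after another rescaling of the $u_i$, its effect is to replace $C_\perp$ by the conditional covariance $C_\perp^\eta$ of $\Psi$ given $\Xi$.

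Now apply dominated convergence to \eqref{coef}, and Poisson summation to the sum over the $n_j$. By Hurwitz' theorem, the polynomial with coefficients
\begin{equation}\label{coef2}
e^{-\sum_{i<i'\in I}q_iq_{i'}C^\eta_\perp(x_i,x_{i'})}\sum_{m\in\Z^M}\pi_m\,\E\big[e^{ib_I}\,\big|\,D=2\pi m\big]
\end{equation}
has no zeros with all $\Re u_i>0$. Here $(\pi_m)$ is the probability distribution proportional to the density of $D$ at $2\pi m$.

\medskip\emph{Step 4: many circles.} Let $\eta\to0$. The increments of $(D_j)$ are independent with variance $2(1+a)\eta$. Hence
\[
\frac1{\pi_0}=\Big(\sum_{l\in\Z}e^{-\pi^2l^2/((1+a)\eta)}\Big)^M\longrightarrow1 .
\]
The conditionings are nested. So the conditional covariance of each Fourier mode converges to its covariance given that its values at $s$ and $-as$ agree for all $s\ge0$. The $k$th mode has covariance at most $2/k$, so $C_\perp^\eta$ converges in $L^2$ of the angles. Along a subsequence, it converges for almost all $(\theta_i)$.

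To identify the limit, restrict the Dirichlet form of the $k$th mode, $k\geq0$, to functions with $f(-as)=f(s)$. In the variable $v=\sqrt a\,s$,
\begin{align*}
\int_\R(f_s^2+k^2f^2)\,ds&=\int_0^\infty\big((1+a^{-1})f_s^2+(1+a)k^2f^2\big)ds\\
&=\frac2\gamma\int_0^\infty(f_v^2+k^2f^2)\,dv .
\end{align*}
There is no constraint at $v=0$. So \eqref{coef2} converges to the coefficient in \eqref{poly} for the kernel
\[
-\frac\gamma2|v-v'|+\sum_k\frac\gamma k\big(e^{-k|v-v'|}+e^{-k(v+v')}\big)\cos k(\theta-\theta').
\]
In terms of $x=e^{-v+i\theta}$, this is $-\gamma\log|x-x'|-\gamma\log|1-x\bar x'|$, up to terms $f(x)+f(x')$. Hurwitz' theorem gives the required absence of zeros for a dense set of configurations, and then for all of them. \qed

\section{Pinning by a strong field}\label{s:pin}

We use the correlation inequalities of Ginibre \cite{Gi}, in the Gaussian form due to Fr\"ohlich and Park \cite{FP}. Below, $\sigma$ is a finite combination of uniform measures on segments and circles. It has integer mass when it appears in a cosine, and mass zero otherwise.

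To \emph{cut} $\Omega$ means to slit it along finitely many segments disjoint from $\supp\lambda$, and to give each piece an independent field with free boundary conditions and a Lebesgue distributed additive constant. We may retain finitely many \emph{springs} $e^{-K\Delta^2}$, $0\le K\le\infty$, where $\Delta$ is the jump across a cut of the average of $\phi$ over a segment. We split $\sigma$ among the pieces, and may add opposite measures on the two sides of a cut. The mass condition is required on each group of pieces joined by springs.

\begin{lemma}\label{gin}
\begin{enumerate}[(a)]
\item $\langle\cos\phi(\sigma)\rangle_\lambda\ge0$. Lowering $\lambda$ or cutting can only decrease $\langle\cos\phi(\sigma)\rangle_\lambda$ and increase $\langle\cosh\phi(\sigma)\rangle_\lambda$ and $\langle\phi(\sigma)^2\rangle_\lambda$.
\item If $Y,Y'$ are independent copies of $\phi(\sigma)$ under $\langle\cdot\rangle_\lambda$, then $\E f(Y+Y')f(Y-Y')\ge0$ for real $f$ of at most exponential growth.
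\end{enumerate}
\end{lemma}

\begin{proof}
We recall the argument. Let $\phi$ be a centered Gaussian vector, weighted by $\exp(\sum a_j\cos\phi_j)$ with $a_j\ge0$. Expanding the weight gives $\langle\cos\phi(\sigma)\rangle\geq0$. Write two copies as $\psi+\psi'$ and $\psi-\psi'$, where $\psi,\psi'$ are independent and identically distributed Gaussian vectors. The joint weight is $\exp(2\sum a_j\cos\psi_j\cos\psi_j')$. Expanding it shows that $G(\psi)G(\psi')$ has nonnegative mean for every real $G$. This gives (b).

For a linear functional of the field, the differences of $\cos$, $\cosh$ and the square between the two copies are
\[
-2\sin\psi\sin\psi',\qquad2\sinh\psi\sinh\psi',\qquad4\psi\psi'.
\]
So increasing an $a_j$, or the constant $K$ of a Gaussian factor, increases cosines and decreases hyperbolic cosines and squares.

For a massive field, the uncut field is obtained from the cut one by letting $K\to\infty$ for countably many jump functionals. The chaos is the limit of its conditional expectations given finitely many linear functionals, and these have the form above. Finally let the mass tend to zero. The bound \eqref{mom} justifies the limits.
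\end{proof}

Let $Q=(0,1)^2$, with free boundary conditions. Let $\xi_W,\xi_E,\xi_S,\xi_N$ be the averages of $\phi$ over its four sides, and let $\lambda^{(k)}=k\one_{[1/k,1-1/k]^2}$ for $k\ge3$. Every weight on $Q$ is at most $\lambda^{(k)}$ for large $k$. A square of side $1/n$ with weight $n^{2-\gamma/2}\lambda(n\,\cdot)$ is a rescaled copy of $(Q,\lambda)$, and we call it a \emph{$\lambda$-cell}.

The next lemma is a qualitative screening statement, valid for every $\gamma<2$. For recent work on Debye screening on the lattice, see \cite{DL}.

\begin{lemma}\label{screen}
As $k\to\infty$, $\langle(\xi_e-\xi_{e'})^2\rangle_{\lambda^{(k)}}\to0$ and $\langle\cos\xi_e\rangle_{\lambda^{(k)}}\to1$ for all sides $e,e'$.
\end{lemma}

\begin{proof}
\emph{Opposite sides.} Let $Y=\xi_E-\xi_W$, and let $r$ be the decreasing limit of $\langle Y^2\rangle_{\lambda^{(k)}}$. By Lemma \ref{gin}, $Y$ is sub-Gaussian uniformly in $k$. Let $Y_\infty$ be a subsequential limit in law.

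Lower the weight to a tiling by $n^2$ $\lambda^{(j)}$-cells, and cut along the grid. Since $Y$ is $1/n$ times the sum of the corresponding cell variables,
\[
\E e^{tY_\infty}\le\langle\cosh(tY/n)\rangle_{\lambda^{(j)}}^{n^2}.
\]
Letting $n\to\infty$ and then $j\to\infty$ gives $\E e^{tY_\infty}\le e^{rt^2/2}$. As $\E Y_\infty^2=r$, it follows that $\E Y_\infty^4\le3r^2$.

Let $S$ and $D$ be the sum and difference of two independent copies of $Y_\infty$. By Lemma \ref{gin}(b), the symmetric form $\E f(S)f'(D)$ is positive semidefinite. For $f(x)=f'(x)=x^2-2r$ its value is $2(\E Y_\infty^4-3r^2)\le0$. By the Cauchy-Schwarz inequality, $\E[e^{tS}(D^2-2r)]=0$ for all $t$. As in Lukacs' characterization \cite{Lu}, this says that $(\log\E e^{tY_\infty})''=r$. So $Y_\infty$ is Gaussian.

On the other hand, $nY$ is a signed sum of $2n$ side averages of distinct cells. Cutting into $\lambda^{(3)}$-cells gives
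\[
e^{-rn^2/2}=\E\cos nY_\infty\ge\langle\cos\xi_E\rangle_{\lambda^{(3)}}^{2n}\qquad(n\ge2).
\]
By \eqref{gas}, $\langle\cos\xi_E\rangle_{\lambda^{(3)}}>0$. Letting $n\to\infty$ gives $r=0$.

\emph{Adjacent sides.} The vector field $(1-x,y-1)$ is divergence free. Summing its fluxes through the sides of the cells shows that $\xi_S-\xi_W$ is the sum, over the cells with lower left corner $(x,y)$, of their variables
\[
\frac{1-x}n(\xi_E-\xi_W)+\frac{y-1}n(\xi_N-\xi_S)+\frac{\xi_N-\xi_E}{n^2}.
\]
Cutting into $\lambda^{(j)}$-cells bounds the limiting variance by $6\langle Y^2\rangle_{\lambda^{(j)}}+C/n^2$. This can be made arbitrarily small.

\emph{The angle.} Fill the bottom row of the $n\times n$ grid with $\lambda^{(k)}$-cells, the next row with $\lambda^{(3)}$-cells, and put weight zero elsewhere. Cut out the bottom row as one piece, and each cell of the next row separately. Attach each of the latter to the cell below it by a spring with $K=\infty$.

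Integrating out an attached cell multiplies the measure of the bottom row by $\rho(\xi)$. Here $\xi$ is the shared side average, and $\rho$ is the density of $\xi_S$ modulo $2\pi$ under $\langle\cdot\rangle_{\lambda^{(3)}}$. The function $\rho$ is continuous and positive. Its Fourier coefficients are nonnegative and the first is positive, so its maximum is attained only at $0$.

As $k\to\infty$, all differences of side averages in the bottom row tend to zero, by the first two parts and cutting. Hence
\[
\lim_{k\to\infty}\langle\cos\xi_S\rangle_{\lambda^{(k)}}\ge\frac{\int\cos\theta\,\rho(\theta)^n\,d\mu_n}{\int\rho(\theta)^n\,d\mu_n},
\]
where $\mu_n$ is a subsequential limit law of $\xi_S$ in the bottom row alone. Its Fourier coefficients are nonnegative. Testing against a tent function gives $\mu_n([-\delta,\delta])\ge\delta/2\pi$ for $0<\delta<\pi$, uniformly in $n$. So the right side tends to $1$ as $n\to\infty$.
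\end{proof}

\begin{proposition}\label{pin}
For each $\gamma\in(0,2)$ there is a weight $\lambda_*$ on $Q$ with the following property. Let $R$ be a rectangle with free boundary conditions, tiled by $\ell\times w$ $\lambda_*$-cells, where $\log\ell\le w\le\ell$. Let $\sigma$ be a convex combination of uniform probability measures on cell sides in $\partial R$. Then $\langle\cos\phi(\sigma)\rangle\ge1/2$.
\end{proposition}

\begin{proof}
We use a Peierls argument. Take $\lambda_*=\lambda^{(k)}$. Cut $R$ into its cells, retaining a spring of constant $K$ across each interior side. By Lemma \ref{gin}, it is enough to prove the bound in this network. The constants $K$ and $k$ will be chosen in that order.

Write the four side averages of cell $j$ as $2\pi n_j+\zeta_{j,e}$, where $n_j\in\Z$ and the west coordinate of $\zeta_j$ lies in $(-\pi,\pi]$. Let $\nu$ be the symmetric law of $\zeta\in\R^4$ in a single cell. The network measure, with $n$ defined up to a common shift, is proportional to
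\[
\prod_j\nu(d\zeta_j)\prod_{e=jj'}\exp\big(-K(2\pi(n_j-n_{j'})+u_e)^2\big),\qquad u_e=\zeta_{j,e}-\zeta_{j',e}.
\]
By Lemma \ref{screen}, $\nu\to\delta_0$ as $k\to\infty$. By Lemma \ref{gin}, its exponential moments stay bounded. Given $K$, we can therefore choose $k$ so that
\[
\Lambda\int e^{4\pi K|\zeta|_1}d\nu\le2,\qquad\int|\zeta|_1d\nu\le\frac18,\qquad\text{where }\Lambda=\exp\Big(K\int|\zeta|_2^2d\nu\Big).
\]

We claim that, for any set $J$ of cells and any $f\ge0$,
\begin{equation}\label{prod}
\Big\langle\prod_{j\in J}f(\zeta_j)\Big\rangle\le\Big(\Lambda\int f\,d\nu\Big)^{|J|}.
\end{equation}
Let $Z(\zeta_J)$ be the partition function with $\zeta_j$ fixed for $j\in J$. Write each spring as a Fourier integral. By Poisson summation, the sum over $n$ restricts the frequencies to have an integer sum at each cell. At such frequencies the Fourier transform of $\nu$ is nonnegative, by Lemma \ref{gin}. So $Z(\zeta_J)$ is positive definite, and $Z(\zeta_J)\le Z(0)$. On the other hand, Jensen's inequality and $\int\zeta\,d\nu=0$ give $\int Z(\zeta_J)\,d\nu^{\otimes J}\ge\Lambda^{-|J|}Z(0)$. This proves \eqref{prod}.

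Fix two cells $j_0,j_1$, and a minimal edge cutset $\Gamma$ of the grid of cells that separates them. Let $E(\Gamma,t)$, $t\geq1$, be the event that $n$ drops by at least $t$ across every edge of $\Gamma$, going from the side of $j_0$. Orient the $u_e$ in the same way. On this event, lowering $n$ by $1$ on the side of $j_0$ reduces the energy of each $e\in\Gamma$ by at least $4\pi K(\pi t+u_e)$. By \eqref{prod},
\[
\langle\one_{E(\Gamma,t)}\rangle\le e^{-4\pi^2Kt|\Gamma|}\Big\langle\exp\Big(4\pi K\sum_{e\in\Gamma}|u_e|\Big)\Big\rangle\le4^{|\Gamma|}e^{-4\pi^2Kt|\Gamma|}.
\]

Each integer level in $(n_{j_1},n_{j_0}]$ is crossed along some such cutset. Hence $(n_{j_0}-n_{j_1})_+\le\sum_\Gamma\sum_{t\ge1}\one_{E(\Gamma,t)}$.

There are at most $C^s$ such cutsets with $s$ edges, for an absolute constant $C$. Indeed, each is a dual loop or a dual path between boundary points. If $s<w$, it cannot join opposite sides of $R$, so it lies within distance $O(s)$ of $j_0$ or $j_1$. If $s\ge w$, there are $O(\ell w)=O(e^{2s})$ choices of a starting edge.

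So, for a large absolute constant $K$, we have $2\pi\langle|n_{j_0}-n_{j_1}|\rangle\le1/4$ for all $j_0,j_1$. Also $\langle|\zeta_j|_1\rangle\le1/4$ by \eqref{prod}. Therefore
\[
1-\langle\cos\phi(\sigma)\rangle\le\langle|\phi(\sigma)-2\pi n_{j_0}|\rangle\le1/2 .\qedhere
\]
\end{proof}

\section{Failure of the Lee-Yang property}\label{s:neg}

\subsection{Continuum chaos}

It is enough to violate \eqref{resp}. By Theorem \ref{equiv}, some weight $\lambda$ then has a zero off the imaginary axis, and we may scale it so that $\lambda\le1$. Such a $\lambda$ is a weak-$*$ limit of indicators of smooth simply connected domains inside a fixed compact set: take many small disks and join them by thin corridors along a tree. The kernels \eqref{gas} are integrable, so the moments converge. By \eqref{mom} the moment generating functions converge locally uniformly. By Hurwitz' theorem, one of these indicators has a zero off the axis. In the same way we may take $\lambda$ continuous.

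\begin{proof}[Proof of Theorem \ref{free}(b)]
By conformal invariance we may violate \eqref{resp} in $\Omega=Q$. Let $\ell$ be large and $w=\lceil\log\ell\rceil$. Tile the strip $R=(0,1)\times(0,w/\ell)$ by $\lambda_*$-cells of side $1/\ell$, and let $\lambda$ be the resulting weight, which vanishes outside $R$. Let $\sigma$ be uniform on the circle of radius $1/8$ about the center of $Q$, and $\sigma_1$ uniform on the top side of $R$.

Cut along that side. In the upper rectangle there is no weight, and $\phi(\sigma-\sigma_1)$ is Gaussian with variance bounded uniformly in $\ell$. By Lemma \ref{gin} and Proposition \ref{pin},
\[
\langle\cos\phi(\sigma)\rangle_\lambda\ge\E\cos\phi(\sigma-\sigma_1)\cdot\tfrac12\ge c_0>0,
\]
with $c_0$ independent of $\ell$.

For the linear response, let $x=(x^1,x^2)\in R$. By the method of images, $g(x,x)\ge\log(1/x^2)-C$, while $g(x,y)$ is bounded for $y$ on the circle. So $\E[\cos\phi(\sigma)\,c(x)]\le C(x^2)^{\gamma/2}$. Since $\lambda\le C\ell^{2-\gamma/2}$,
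\[
\E[\cos\phi(\sigma)X_\lambda]\le C\ell^{2-\gamma/2}(w/\ell)^{1+\gamma/2}=C\ell^{1-\gamma}w^{1+\gamma/2}.
\]
This tends to zero when $\gamma>1$, so \eqref{resp} fails for large $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{torus}]
Let $w=\lceil2\log L\rceil$, and tile $R=(L/2,L)\times(0,1)$ by $\lambda_*$-cells of side $1/w$. Proposition \ref{pin} applies with $\ell=Lw/2$. Let $\sigma$ be uniform on the circle of radius $1/4$ about $(L/4,1/2)$. Let $\sigma_1$ be the average of the uniform measures on the two ends of $R$. Cut along these ends and, on the torus, along the horizontal circle at height $0$.

In the piece $(0,L/2)\times(0,1)$, the vertical average of $\phi$ is a Brownian motion with variance $2\pi\gamma$ per unit length. The other Fourier modes contribute $O(1)$ to the variance of $\phi(\sigma-\sigma_1)$, which is thus $2\pi\gamma L/8+O(1)$. Hence
\[
\langle\cos\phi(\sigma)\rangle_\lambda\ge c_0e^{-\pi\gamma L/8}.
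\]

On the uncut surface, the vertical average is a Brownian bridge of period $L$. Its increment over a distance $t\in[L/4,3L/4]$ has variance $2\pi\gamma\,t(L-t)/L\ge2\pi\gamma\cdot3L/16$. The other modes contribute at least $\gamma\log(1/\varepsilon)-C$ to the variance of $\phi_\varepsilon(x)-\phi(\sigma)$, uniformly in $L$ and $x\in R$. Hence
\[
\E[\cos\phi(\sigma)X_\lambda]\le CLw^{2-\gamma/2}e^{-3\pi\gamma L/16}.
\]
Since $3/16>1/8$, \eqref{resp} fails for large $L$.
\end{proof}

\subsection{Discrete chaos}

On a finite connected graph, let $\phi$ have density proportional to $\exp(-\sum_{u\sim v}(\phi_u-\phi_v)^2/4\pi\beta^2)$ modulo constants, with an independent uniform global angle.

\begin{corollary}\label{disc}
In each of the following cases there are, for all large $n$, numbers $\lambda_v\ge0$ such that $\E\exp(z\sum_v\lambda_v\cos\phi_v)$ has a zero off the imaginary axis.
\begin{enumerate}[(a)]
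\item $1<\beta<\sqrt2$, and the graph is the $n\times n$ square with free boundary conditions.
\item $0<\beta<\sqrt2$, $L$ is as in Theorem \ref{torus}, and the graph is the $Ln\times n$ torus.
\end{enumerate}
\end{corollary}

\begin{proof}
Embed the graph with mesh $1/n$ in $Q$ or $\mathbb T_L$, and take a continuous weight $\lambda$ for which the Lee-Yang property fails. We use the standard asymptotics of the lattice Green function (see \cite{LL} for the potential kernel; the square reduces to a torus by reflection). On compact sets, the covariance of $\phi/\beta$ modulo constants is $-\log d(x,y)+O(1)$, where $d(x,y)=|x-y|+1/n$. It converges to the continuum covariance off the diagonal. On the diagonal it is $\log(c_1n)+g(x,x)+o(1)$, for a constant $c_1>0$.

Thus the integrands for the moments of
\[
M_n=n^{-2}(c_1n)^{\gamma/2}\sum_v\lambda(v)\cos\phi_v
\]
converge pointwise to those for $X_\lambda$. Repeatedly removing a closest pair of opposite charges and using the triangle inequality gives
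\[
\frac{\prod_{i<j}d(x_i,x_j)d(y_i,y_j)}{\prod_{i,j}d(x_i,y_j)}\le4^{k^2}\max_{\pi\in S_k}\prod_{i=1}^k\frac1{d(x_i,y_{\pi(i)})}.
\]
As $\gamma<2$, dominated convergence applies. So the moments of $M_n$ converge, and by \eqref{mom} $M_n\to X_\lambda$ in law.

By \cite[Theorem 7]{NW}, a weak limit of symmetric sub-Gaussian laws with the PIZ property again has that property. Each $M_n$ is symmetric and bounded. So only finitely many $M_n$ can have the PIZ property.
\end{proof}

\end{document}
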